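\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nothing}[theorem]{}

\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\Box$\par\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bbar}{\bar{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
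\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Orthogonal Unit Group of the Double Burnside Ring of a Finite Group\footnote{{\bf MR Subject Classification:} 19A22, 16U60, 20G30. {\bf Keywords:} double Burnside ring, biset, orthogonal unit, M\"obius function, arithmetic group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
For a finite group $G$, let $B_\circ(G,G)$ be the group of those units of the double Burnside ring $B(G,G)$ that are inverse to their opposite. The bifree part of this group is known to be finite, and the whole group has been computed for cyclic groups of odd prime power order. We describe $B_\circ(G,G)$ up to finite index for every $G$, in terms of quadratic forms defined by the M\"obius function of the subgroup lattice. We prove that $B_\circ(G,G)$ is finite if and only if $G$ is cyclic, and we determine it for all cyclic groups. Moreover, $B_\circ(G,G)$ is virtually solvable if and only if all Sylow subgroups of $G$ are cyclic, or $G\cong A_5$, or $G$ is sharply $2$-transitive of degree $p^2$ with a point stabilizer whose Sylow subgroups are cyclic. In all other cases it contains a non-abelian free group.
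\end{abstract}


\section{Introduction}

This paper is concerned with the problem of determining the orthogonal units of the double Burnside ring of a finite group $G$. We solve this problem up to finite index for every $G$, and completely whenever the answer is a finite group.

\smallskip
The {\it double Burnside ring} $B(G,G)$ consists of the virtual finite $(G,G)$-bisets, multiplied by the tensor product over $G$. It is the endomorphism ring of $G$ in Bouc's biset category, cf.~\cite{Bc1}, \cite{Bc2}. Interchanging the two actions on a biset defines an anti-involution $u\mapsto u^\circ$, and the {\it orthogonal units} form the group
\begin{equation*}
  B_\circ(G,G):=\{u\in B(G,G)\mid uu^\circ=u^\circ u=1\}\,.
\end{equation*}
These are the automorphisms of $G$ in the biset category that respect duality. They act on the value at $G$ of every biset functor.

\smallskip
Boltje and Perepelitsky \cite{BP} studied the orthogonal units that are combinations of bifree bisets. They showed that these form a finite group, isomorphic to $B(G)^\times\rtimes\Out(G)$ when $G$ is nilpotent. The study of the full group was begun by Barsotti \cite{Ba}. He constructed embeddings $B_\circ(G/N,G/N)\to B_\circ(G,G)$ and used them to compute $B_\circ(G,G)$ for cyclic $p$-groups with $p$ odd. Boltje and Garc\'ia \cite{BG} extended the notion to Green biset functors with an anti-involution. As far as we know, $B_\circ(G,G)$ has not been described for any other family of groups, and it was not known for which $G$ it is finite.

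\smallskip
Call $G$ a {\it Z-group} if its Sylow subgroups are cyclic. We will prove the following, cf.~Theorems~\ref{thm main} and \ref{thm cyclic}.
\begin{itemize}
\item The group $B_\circ(G,G)$ is finite if and only if $G$ is cyclic. In this case it is an explicit product of abelian groups and wreath products, indexed by the divisors of $|G|$.
\item If $G$ is a non-cyclic Z-group then $B_\circ(G,G)$ is infinite and virtually nilpotent.
\item If $G$ is not a Z-group then $B_\circ(G,G)$ contains a non-abelian free group, with exactly the following exceptions: $G\cong A_5$, and $G\cong (C_p\times C_p)\rtimes K$ for a prime $p$ and a Z-group $K$ that acts regularly on the non-identity elements of $C_p\times C_p$. For these groups $B_\circ(G,G)$ is virtually solvable.
\end{itemize}

The reason for this behaviour is that the natural bilinear forms on the simple $\QQ B(G,G)$-modules can be indefinite. These forms were introduced by Bouc \cite{Bc1} and studied further by Bouc, Stancu and Th\'evenaz \cite{BST}, who used their ranks. Here we need their signatures. In the standard basis the forms involve sums over double cosets. After M\"obius inversion they split into one block for each conjugacy class of subgroups of $G$, and the blocks that matter can be diagonalized by hand. Cyclic subgroups contribute positive directions, whereas every non-cyclic $p$-subgroup with two generators contributes a negative one.

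\smallskip
Section~\ref{sec prelim} collects the facts on bisets that we need. In Section~\ref{sec forms} we decompose the forms, and in Section~\ref{sec arithmetic} we derive the description of $B_\circ(G,G)$ up to finite index, cf.~Theorem~\ref{thm structure}. Section~\ref{sec classification} contains the classification stated above. It uses the Odd Order Theorem, but not the classification of finite simple groups. Finally, Section~\ref{sec cyclic} treats cyclic groups.

\medskip
The letters $G$, $H$, $K$, $S$ and $T$ denote finite groups, and $C_n$ is a cyclic group of order $n$.


\section{Preliminaries}\label{sec prelim}

In this section we fix notation. The statements in \ref{noth bisets} and \ref{noth Moebius}(a) can be found in \cite[Sections~2.3, 2.5 and 4.3]{Bc2}.

\begin{nothing}\label{noth bisets}{\bf Bisets.}\;
(a)\, We write $B(G,H)$ for the Grothendieck group of finite $(G,H)$-bisets, and $ab\in B(G,K)$ for the tensor product of $a\in B(G,H)$ and $b\in B(H,K)$. The elements $[L]:=[(G\times H)/L]$, with $L\le G\times H$ taken up to conjugacy, form a basis of $B(G,H)$. They multiply according to the Mackey formula
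\begin{equation*}
  [L][M]=\sum_{h\in[p_2(L)\backslash H/p_1(M)]}[L*{}^{(h,1)}M]\,,
\end{equation*}
where $p_1,p_2$ are the projections and $*$ is the composition of relations. The opposite $[L]^\circ$ is the class of the transposed relation, and $(ab)^\circ=b^\circ a^\circ$.

\smallskip
(b)\, For $T\le G$ let $\Ind_T^G\in B(G,T)$ be given by the diagonal of $T$. For an epimorphism $\pi\colon T\to H$ let $\Inf_\pi\in B(T,H)$ be given by the graph of $\pi$. Their opposites are $\Res^G_T$ and $\Def_\pi$. For $\alpha\in\Aut(H)$ we abbreviate $\Def_\alpha$ to $[\alpha]$. This element depends only on the class of $\alpha$ in $\Out(H)$, and $[\alpha]^\circ=[\alpha]^{-1}$. Conjugation by $g$ is denoted by $c_g$.

\smallskip
(c)\, By Goursat's Lemma, every $[L]\in B(G,H)$ has the form $\Ind_T^G\,\Inf_\pi\,\Def_\rho\,\Res^H_S$, where $\pi$ and $\rho$ map onto a common subquotient $q(L)$ of $G$ and $H$. The subspace
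\begin{equation*}
  I(G,H):=\sum_{|K|<|H|}\QQ B(G,K)\,\QQ B(K,H)
\end{equation*}
is spanned by the elements $[L]$ with $|q(L)|<|H|$. Hence $\Bbar(G,H):=\QQ B(G,H)/I(G,H)$ has as a basis the classes of the elements $\Ind_T^G\,\Inf_\pi$, where $(T,\pi)$ runs over the $G$-conjugacy classes of pairs with $T\le G$ and $\pi$ in the set $\Epi(T,H)$ of epimorphisms. In particular, $\Bbar(G,H)=0$ unless $H$ is a subquotient of $G$, and $\Bbar(H,H)=\QQ\Out(H)$. Thus $\Bbar(G,H)$ is a $(\QQ B(G,G),\QQ\Out(H))$-bimodule.
\end{nothing}

\begin{nothing}\label{noth Moebius}{\bf M\"obius inversion.}\;
(a)\, Let $\mu$ be the M\"obius function of the subgroup lattice. The element
\begin{equation*}
  e_T:=\sum_{X\le T}\frac{\mu(X,T)}{[T:X]}\,\Ind_X^T\,\Res^T_X\ \in\ \QQ B(T,T)
\end{equation*}
is the image of the primitive idempotent of the Burnside algebra $\QQ B(T)$ that is indexed by $T$; see \cite{Bc3} for a systematic use of these elements. One has $e_T^2=e_T=e_T^\circ$ and $\Res^T_X\,e_T=0$ for $X<T$, and $e_T$ commutes with $[\alpha]$ for $\alpha\in\Aut(T)$. For $S,T\le G$, the Mackey formula therefore gives
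\begin{equation}\label{eqn Mackey}
  e_T\,\Res^G_T\,\Ind_S^G\,e_S=
  \begin{cases} 0 & \text{if $S$ and $T$ are not conjugate,}\\
   \sum_{g\in[N_G(T)/T]}e_T[c_g] & \text{if $S=T$.}\end{cases}
\end{equation}

\smallskip
(b)\, For a normal subgroup $N$ of $T$ one sets $m_{T,N}:=\sum_{XN=T}\mu(X,T)/[T:X]$. If $M\le N$ is also normal in $T$ then $m_{T,N}=m_{T,M}\,m_{T/M,N/M}$. If $N$ is an abelian minimal normal subgroup with exactly $c$ complements then $m_{T,N}=1-c/|N|$. See \cite[Propositions~5.3.1 and 5.6.4]{Bc2}. Since $|T|\,m_{T,T}$ counts the elements that generate $T$, one has $m_{T,T}=0$ if $T$ is not cyclic.
\end{nothing}

\begin{nothing}\label{noth Z}{\bf Z-groups.}\;
Subquotients of Z-groups are Z-groups, and the derived subgroup of a Z-group is cyclic, cf.~\cite[IV.2.11]{Hu}. A normal subgroup of a Z-group is determined by its order, since this order determines its intersection with every Sylow subgroup.
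\end{nothing}

\begin{lemma}\label{lem m}
If $N$ is a normal subgroup of a Z-group $T$ then $m_{T,N}\ge0$. If $T$ is cyclic then $m_{T,N}>0$.
\end{lemma}

\begin{proof}
By \ref{noth Moebius}(b) we may assume that $N$ is a minimal normal subgroup, hence of prime order $p$. If $N$ has a complement then $N$ is a Sylow subgroup, and all complements are conjugate. So there are at most $p$ of them, and at most one if $T$ is cyclic.
\end{proof}


\section{Bilinear forms on double Burnside groups}\label{sec forms}

Throughout this section and the next, we set $A:=\QQ B(G,G)$ and write $J$ for its Jacobson radical. For $n\ge0$ let $A_{\le n}$ be the ideal $\sum_{|H|\le n}\QQ B(G,H)\,\QQ B(H,G)$.

\begin{definition}\label{def form}
For $a,b\in\Bbar(G,H)$, let $\langle a,b\rangle\in\QQ$ be the coefficient of the identity in $a^\circ b\in\QQ\Out(H)$. This form is symmetric and $\Out(H)$-invariant, and $\langle ya,b\rangle=\langle a,y^\circ b\rangle$ for $y\in A$. We denote by $M(G,H)$ the quotient of $\Bbar(G,H)$ by the radical of the form.
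\end{definition}

The following theorem is essentially contained in \cite{Bc1} and \cite{BST}. We give a short proof in the form that we need.

\begin{theorem}\label{thm quotient}
The action of $A$ induces an isomorphism
\begin{equation*}
  A/J\ \cong\ \prod_H\End_{\QQ\Out(H)}\bigl(M(G,H)\bigr)\,,
\end{equation*}
where $H$ runs over the subquotients of $G$ up to isomorphism. Under this isomorphism, $y\mapsto y^\circ$ corresponds to taking adjoints.
\end{theorem}

\begin{proof}
For $a,b\in\QQ B(G,H)$, the element $ab^\circ$ acts on $M(G,H)$ by
\begin{equation*}
  c\ \mapsto\ \sum_{\alpha\in\Out(H)}\langle b[\alpha],c\rangle\, a[\alpha]\,.
\end{equation*}
This is the sum of the $\Out(H)$-conjugates of the map $c\mapsto\langle b,c\rangle a$. As the form is non-degenerate, these sums span $\End_{\QQ\Out(H)}(M(G,H))$. If $|H'|\ge|H|$ and $H'\not\cong H$ then $\Bbar(H,H')=0$, so that $ab^\circ$ annihilates $M(G,H')$. By induction on $|H|$, the algebra $A$ maps onto the product.

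The product is semisimple, so it remains to show that the kernel $J'$ is nilpotent. Let $y\in J'$, $a\in\QQ B(G,H)$ and $b\in\QQ B(G,H')$, where $|H|=|H'|=n$. Then $b^\circ ya\in I(H',H)$. Indeed, for $H'\not\cong H$ this is automatic, and for $H'=H$ it holds because $ya$ lies in the radical of the form. Hence $A_{\le n}J'A_{\le n}\subseteq A_{\le n-1}$, and so $(J'\cap A_{\le n})^3\subseteq J'\cap A_{\le n-1}$. Since $A_{\le|G|}=A$ and $A_{\le0}=0$, the result follows.
\end{proof}

\begin{definition}\label{def w}
We define a symmetric bilinear form $w$ on the $\QQ$-vector space with basis $\Epi(T,H)$ by
\begin{equation*}
  w(\pi,\rho):=\sum_{\substack{X\le T,\ \pi(X)=H\\ \pi|_X=\rho|_X}}\frac{\mu(X,T)}{[T:X]}\,.
\end{equation*}
It is invariant under $\Aut(T)\times\Aut(H)$. For $T\le G$ we denote by $E_G(T,H)$ the subspace of $N_G(T)$-fixed points, with the restriction of $w$. It is a $\QQ\Out(H)$-module.
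\end{definition}

\begin{proposition}\label{prop blocks}
As a $\QQ\Out(H)$-module with a bilinear form, $\Bbar(G,H)$ is the orthogonal sum of the spaces $E_G(T,H)$, where $T$ runs over the subgroups of $G$ up to conjugacy and the form on $E_G(T,H)$ is multiplied by the positive number $|\Inn(H)|/(|T|\cdot|N_G(T)|)$.
\end{proposition}

\begin{proof}
Set $x_{T,\pi}:=\Ind_T^G\,e_T\,\Inf_\pi$. In $\Bbar(G,H)$ this element equals $\Ind_T^G\,\Inf_\pi$ plus a combination of basis elements that belong to proper subgroups of $T$. So the elements $x_{T,\pi}$, with $(T,\pi)$ taken up to conjugacy, again form a basis. By (\ref{eqn Mackey}), elements that belong to non-conjugate subgroups are orthogonal.

For $X\le T$ one has $\Def_\pi\,\Ind_X^T\,\Res^T_X\,\Inf_\rho=[\{(\pi(x),\rho(x))\mid x\in X\}]$. This basis element is the identity if and only if $\pi(X)=H$ and $\pi|_X=c\rho|_X$ for some $c\in\Inn(H)$, and $c$ is then unique. Thus the coefficient of the identity in $\Def_\pi\,e_T\,\Inf_\rho$ is $\sum_{c\in\Inn(H)}w(\pi,c\rho)$. Together with (\ref{eqn Mackey}) this yields
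\begin{equation*}
  \langle x_{T,\pi},x_{T,\rho}\rangle=\frac{|\Inn(H)|}{|T|}\sum_{g\in N_G(T)}w(\pi,\rho c_g)\,.
\end{equation*}
Hence $x_{T,\pi}\mapsto\sum_{g\in N_G(T)}\pi c_g$ is the desired isomorphism.
\end{proof}

\begin{lemma}\label{lem w}
{\rm (a)} If all epimorphisms $T\to H$ have the same kernel $N$ then $w$ is $m_{T,N}$ times the standard inner product. In particular, $w$ is positive semidefinite if $T$ is a Z-group, and positive definite if $T$ is cyclic.

\smallskip
{\rm (b)} Let $T\le G$ be a non-cyclic $p$-group with two generators, and suppose that $N_G(T)$ has $k$ orbits on the maximal subgroups of $T$. Then the $\Aut(C_p)$-fixed part of $E_G(T,C_p)$ is non-degenerate of signature $(k-1,1)$.
\end{lemma}

\begin{proof}
(a) Two epimorphisms with the same kernel differ by an automorphism of $H$. If they agree on a subgroup that maps onto $H$ then they are equal. Moreover, $w(\pi,\pi)=m_{T,N}$. Now use \ref{noth Z} and Lemma~\ref{lem m}.

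\smallskip
(b) Since $\mu(X,T)=0$ unless $X$ contains the Frattini subgroup, only $T$ and its $p+1$ maximal subgroups contribute to $w$. We get $w(\pi,\pi)=1-p\cdot\frac1p=0$, so $w(\pi,\rho)=0$ whenever $\ker\pi=\ker\rho$. If the kernels differ then $\pi$ and $\rho$ agree exactly on a third maximal subgroup, and $w(\pi,\rho)=-1/p$.

The $\Aut(C_p)$-fixed points thus have a basis indexed by the maximal subgroups, whose Gram matrix has zeros on the diagonal and one negative constant elsewhere. This form is negative on the sum of the basis elements. It is positive definite on the orthogonal complement, which consists of the vectors with coefficient sum $0$. Taking $N_G(T)$-fixed points gives the assertion.
\end{proof}


\section{The group $B_\circ(G,G)$ up to finite index}\label{sec arithmetic}

For a ring $\Lambda$ with an anti-involution we set $U(\Lambda):=\{u\in\Lambda\mid uu^\circ=u^\circ u=1\}$. Suppose that $\Lambda_0\subseteq\Lambda_1$ are $\ZZ$-orders in the same $\QQ$-algebra, both stable under the anti-involution. Then $U(\Lambda_0)$ has finite index in $U(\Lambda_1)$: if $m\Lambda_1\subseteq\Lambda_0$, it contains the kernel of reduction modulo $m$. Up to commensurability, $U(\Lambda)$ is therefore independent of the order $\Lambda$.

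\begin{theorem}\label{thm structure}
The group $B_\circ(G,G)$ has a subgroup of finite index of the form $N(G)\rtimes\Gamma(G)$, with the following properties.

\smallskip
{\rm (a)} The group $N(G):=B_\circ(G,G)\cap(1+J)$ is finitely generated, torsion-free and nilpotent. Its Hirsch length is the dimension of $J^-:=\{s\in J\mid s^\circ=-s\}$.

\smallskip
{\rm (b)} The group $\Gamma(G)$ is an arithmetic subgroup of the product, over the subquotients $H$ of $G$, of the groups of $\Out(H)$-equivariant isometries of $M(G,H)$.
\end{theorem}

\begin{proof}
Set $\Lambda:=B(G,G)$. By a theorem of Taft \cite{Ta}, in characteristic $0$ a finite group of automorphisms and anti-automorphisms of a finite-dimensional algebra stabilizes a Wedderburn complement. So $A=A'\oplus J$ for a subalgebra $A'$ that is stable under $\circ$. Set $\Gamma(G):=U(\Lambda\cap A')$. The image of $\Lambda\cap A'$ in $A/J$ is an order contained in the image of $\Lambda$. By the preceding remark, $N(G)\Gamma(G)$ has finite index in $U(\Lambda)$. Part~(b) follows from Theorem~\ref{thm quotient}.

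The group $N(G)$ lies in the finitely generated torsion-free nilpotent group $1+(\Lambda\cap J)$. If $u\in N(G)$ then $\log u\in J^-$. If $s\in J^-$ then $\exp(ks)\in N(G)$ for a suitable integer $k\ge1$. Hence $\exp(J^-)$ is the Mal'cev completion of $N(G)$, and (a) follows.
\end{proof}

\begin{nothing}\label{noth signature}{\bf Signatures.}\;
Let $V$ be a simple $\RR\Out(H)$-module with an invariant inner product. The $V$-isotypic component of $\RR\otimes M(G,H)$ is an orthogonal sum of $a$ positive definite and $b$ negative definite copies of $V$. We call $(a,b)$ the {\it signature of $G$ at $(H,V)$}. The equivariant isometries of this component form the group $O(a,b)$, $U(a,b)$ or $Sp(a,b)$, according to whether $\End_{\RR\Out(H)}(V)$ is $\RR$, $\CC$ or the quaternions. In the first case we say that $V$ is {\it of real type}.
\end{nothing}

\begin{corollary}\label{cor criterion}
{\rm (a)} If $ab=0$ for every signature $(a,b)$ of $G$ then $\Gamma(G)$ is finite.

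\smallskip
{\rm (b)} Suppose that, for every pair $(H,V)$, either $ab=0$, or $a=b=1$ and $V$ is of real type. Then $B_\circ(G,G)$ is virtually solvable.

\smallskip
{\rm (c)} If the hypothesis of {\rm (b)} fails then $\Gamma(G)$ contains a non-abelian free group.
\end{corollary}

\begin{proof}
Let $\mathbf{G}$ be the reductive $\QQ$-group in Theorem~\ref{thm structure}(b). Then $\Gamma(G)$ is discrete in $\mathbf{G}(\RR)$, which is the product of the groups in \ref{noth signature}. In (a) this product is compact. In (b) it has a subgroup of finite index that is the product of a compact group and some $\RR^k$, so that $\Gamma(G)$ is virtually abelian.

In (c), the derived group $\mathbf{L}$ of the identity component of $\mathbf{G}$ is semisimple, and $\mathbf{L}(\RR)$ is not compact, hence not amenable. An arithmetic subgroup of a semisimple $\QQ$-group is a lattice in its real points \cite{BH}. So $\Gamma(G)\cap\mathbf{L}(\QQ)$ is not amenable either. Finally, a linear group in characteristic $0$ that is not virtually solvable contains a non-abelian free group \cite{Ti}.
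\end{proof}

Brauer relations give explicit elements of $N(G)$. They are analogues of the Eichler transformations of a quadratic lattice.

\begin{proposition}\label{prop infinite}
Suppose that $G$ is not cyclic. Let $0\ne\theta\in B(G,1)$ be a virtual $G$-set whose permutation character is zero, and let $x\in B(G,1)$ be the one-point $G$-set. Then
\begin{equation*}
  u:=1+2(\theta x^\circ-x\theta^\circ)-2\theta\theta^\circ
\end{equation*}
is an orthogonal unit of infinite order.
\end{proposition}

\begin{proof}
Such an element $\theta$ exists, because the permutation characters span a space whose dimension is at most the number of conjugacy classes of cyclic subgroups. For $y,z\in B(G,1)$, the integer $y^\circ z$ is the inner product of the permutation characters. Hence $\theta^\circ\theta=\theta^\circ x=x^\circ\theta=0$ and $x^\circ x=1$. For $s:=\theta x^\circ-x\theta^\circ$ we obtain $s^\circ=-s$, $s^2=-\theta\theta^\circ$ and $s^3=0$. Thus $u=\exp(2s)$ is orthogonal.

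The map $y\otimes z\mapsto yz^\circ$ is injective, since it sends distinct pairs of basis elements to distinct basis elements. As $\theta$ and $x$ are linearly independent, $s\neq0$, and $u$ has infinite order.
\end{proof}


\section{Virtual solvability and free subgroups}\label{sec classification}

In this section we decide which groups satisfy the hypothesis of Corollary~\ref{cor criterion}(b). Most groups are excluded by their signatures at the pairs $(C_p,\RR)$, where $\RR$ is the trivial module.

\begin{lemma}\label{lem local}
Suppose that $B_\circ(G,G)$ is virtually solvable, and let $P$ be a non-cyclic Sylow $p$-subgroup of $G$. Then $P\cong C_p\times C_p$, one has $C_G(x)=P$ for $1\ne x\in P$, and $N_G(P)$ is transitive on the subgroups of order $p$ of $P$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be the signature at $(C_p,\RR)$. We apply Proposition~\ref{prop blocks} and Lemma~\ref{lem w}. Every conjugacy class of cyclic subgroups of order divisible by $p$ contributes $1$ to $a$. Every class of non-cyclic $p$-subgroups with two generators contributes $k-1$ to $a$ and $1$ to $b$. Classes of both kinds exist, so $a=b=1$ by Corollary~\ref{cor criterion}(c). Hence there is just one class of each kind, and $k=1$.

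It follows that every element of order divisible by $p$ has order $p$. So $P$ contains $C_p\times C_p$, and every subgroup of $P$ with two generators is abelian. Thus $P$ is elementary abelian, of order $p^n$ say, and $C_G(x)=P$ for $1\ne x\in P$.

Moreover, $G$ is transitive on the pairs $L<T$ of subgroups of orders $p$ and $p^2$. An element that maps one such pair in $P$ to another normalizes $P=C_G(L)$. Since $N_G(P)/P$ acts freely on $P\smallsetminus\{1\}$, counting these pairs gives
\begin{equation*}
  \frac{p^n-1}{p-1}\cdot\frac{p^{n-1}-1}{p-1}\ \le\ [N_G(P):P]\ \le\ p^n-1\,.
\end{equation*}
This forces $n=2$.
\end{proof}

For $p=2$ these conditions lead to a classical characterization of $A_4$ and $A_5$. We include the counting argument.

\begin{lemma}\label{lem two}
If a Sylow $2$-subgroup $P$ of $G$ satisfies the conclusion of Lemma~\ref{lem local} then $G\cong A_4$ or $G\cong A_5$.
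\end{lemma}

\begin{proof}
We have $N:=N_G(P)\cong A_4$, and we may assume that $n:=[G:N]>1$. The involutions of $G$ form one class of size $3n$, and $3n-3$ of them lie outside $N$. A coset $Pg\ne P$ contains at most one involution: if it contained two, $s$ and $t$, then $s$ would centralize $ts\in P$ and so lie in $P$. Hence each of the $3n-3$ cosets of $P$ outside $N$ contains exactly one involution, and each coset $Ng\neq N$ contains exactly three.

There are thus $6(n-1)$ ordered pairs $(s,t)$ of distinct involutions in a common coset $Ng\neq N$. Via $y=ts$ they correspond to the pairs consisting of an element $y\in N$ of order $3$ and an involution $s$ that inverts $y$. Such an $s$ acts without fixed points on the group $C_G(y)$ of odd order, and hence inverts it. So exactly $|C_G(y)|$ involutions invert $y$. The subgroups of order $3$ of $N$ are conjugate, and we obtain $6(n-1)=8\,|C_G(y)|$.

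Writing $|C_G(y)|=3c$, we get $n=4c+1$. As $c$ is odd and $3c$ divides $12n$, it follows that $c$ divides $n$. So $c=1$ and $n=5$. Since $P$ is not normal, $G$ acts faithfully on the five cosets of $N$, and $G\cong A_5$.
\end{proof}

\begin{proposition}\label{prop Frobenius}
Let $G=P\rtimes K$, where $P=\FF_p^2$ and $K$ is a Z-group that acts freely on the non-zero vectors and transitively on the lines of $P$. Then $B_\circ(G,G)$ is virtually solvable if and only if $|K|=p^2-1$.
\end{proposition}

\begin{proof}
Let $Z:=K\cap\FF_p^\times$ be the group of scalars in $K$. We proceed in three steps.

\smallskip
(i)\, {\em The stabilizer in $K$ of a line is $Z$, and $[\FF_p^\times:Z]$ is odd.} The stabilizer $K_L$ of a line $L$ acts faithfully on $L$ and fixes a complement $L'$. Suppose that $K_L\ne Z$. Then $L$ and $L'$ are its only fixed lines, and $K_{L'}=K_L$ by transitivity. An element $g\in K$ that maps $L$ to $L'$ therefore interchanges these two lines. Its image in $K/Z$ is an involution that inverts the cyclic group $K_L/Z$. Since $K/Z$ is a Z-group, $K_L/Z$ has odd order. So it lies in the cyclic derived subgroup of $K/Z$ and is normal. But then $K_L$ fixes every line, a contradiction.

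Thus $|K|=(p+1)|Z|$. The group $K\FF_p^\times$ has order $p^2-1$ and is transitive on the non-zero vectors, so it acts freely. Let $p$ be odd, and let $S$ and $S'$ be Sylow $2$-subgroups of $K$ and $\FF_p^\times$. The abelian group $SS'$ acts freely, hence is cyclic. Since $p+1$ is even, $S$ is not contained in $S'$. Therefore $S'\le S$, which proves (i). It also shows that $|Z|$ is even when $p$ is odd.

\smallskip
(ii)\, For a divisor $r$ of $|Z|$, let $Z_r\le Z$ have order $r$, and set $H_r:=\FF_p\rtimes Z_r$. {\em The form on $\Bbar(G,H)$ is positive semidefinite unless $H\cong H_r$ for some $r$.} By Lemma~\ref{lem w}(a) we need only consider the subgroups $T=P\rtimes K_1$ with $K_1\le K$. A normal subgroup $N$ of $T$ contains $P$ or is contained in $P$. If $N$ is a line then $K_1\le Z$ by (i), and $T/N\cong H_r$ for some $r$. Otherwise $N$ is determined by its order, and Lemma~\ref{lem w}(a) applies.

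We have $m_{T,1}=1$, and we claim that $m_{T,N}=0$ if $P\le N$. For $K_1=1$ this holds because $P$ is not cyclic. For $K_1\ne1$, a chief factor $P/M$ of $T$ has $|P/M|$ complements in the Frobenius group $T/M$, and the claim follows from \ref{noth Moebius}(b).

\smallskip
(iii)\, Now let $H=H_r$, so that $\Out(H)=\FF_p^\times/Z_r$. Up to conjugacy, exactly two subgroups of $G$ map onto $H$, namely $L\rtimes Z_r$, for a line $L$, and $T:=P\rtimes Z_r$. The normalizer of the first one induces the scalars $Z$ on $L$. So $E_G(L\rtimes Z_r,H)$ is the module $\QQ[\FF_p^\times/Z]$ with a positive definite form.

The subgroup $T$ is normal in $G$. An epimorphism $T\to H$ induces the identity on $Z_r$, and is determined up to conjugation in $H$ by its restriction to $P$, a non-zero linear form. The group $K\FF_p^\times$ permutes these forms regularly. Hence also $E_G(T,H)\cong\QQ[\FF_p^\times/Z]$.

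A line has $p$ complements in $T$ if $r=1$, and $p^2$ complements if $r>1$. So $w(\pi,\pi)=m_r$, where $m_1:=0$ and $m_r:=1-p$ for $r>1$. If $\pi\ne\rho$ have the same kernel then $w(\pi,\rho)=0$. If the kernels differ then the subgroup on which $\pi$ and $\rho$ agree has index $p$ and maps isomorphically onto $H$, so that $w(\pi,\rho)=-1/p$. Consequently, $w$ is negative definite on the trivial component of $E_G(T,H)$. In the other components the coefficients of the epimorphisms with a given kernel add up to $0$, and there $w$ is $m_r$ times the standard inner product.

The signature at $(H_r,\RR)$ is therefore $(1,1)$. For a non-trivial simple $\RR[\FF_p^\times/Z]$-module $V$, the signature at $(H_r,V)$ is $(1,0)$ if $r=1$, and $(1,1)$ if $r>1$. No other modules occur. If $Z=\FF_p^\times$ then Corollary~\ref{cor criterion}(b) applies. Otherwise $p$ is odd, we may take $r=2$, and by (i) no non-trivial $V$ is of real type. Then Corollary~\ref{cor criterion}(c) applies.
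\end{proof}

\begin{theorem}\label{thm main}
Let $G$ be a finite group.

\smallskip
{\rm (a)} The group $B_\circ(G,G)$ is finite if and only if $G$ is cyclic.

\smallskip
{\rm (b)} The nilpotent group $N(G)$ has finite index in $B_\circ(G,G)$ if and only if $G$ is a Z-group.

\smallskip
{\rm (c)} The group $B_\circ(G,G)$ is virtually solvable if and only if one of the following holds:

\smallskip
\quad {\rm (i)} $G$ is a Z-group;

\quad {\rm (ii)} $G\cong(C_p\times C_p)\rtimes K$, where $p$ is a prime and $K$ is a Z-group that acts regularly on the non-identity elements of $C_p\times C_p$;

\quad {\rm (iii)} $G\cong A_5$.

\smallskip\noindent
For every other $G$, it contains a non-abelian free group.
\end{theorem}

\begin{proof}
If $G$ is a Z-group then all forms are positive semidefinite, by Proposition~\ref{prop blocks} and Lemma~\ref{lem w}(a). Hence $\Gamma(G)$ is finite.

\smallskip
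(a) If $G$ is cyclic then $\QQ B(G,G)$ is semisimple, by \cite[Proposition~6.1.7]{Bc2} or \cite[Section~8]{BD}. So $N(G)=1$, and $B_\circ(G,G)$ is finite. The converse is Proposition~\ref{prop infinite}.

\smallskip
(c) In case (i) the group $B_\circ(G,G)$ is virtually nilpotent, and case (ii) is covered by Proposition~\ref{prop Frobenius}. Let $G=A_5$. Its subgroups other than Z-groups are $C_2\times C_2$, $A_4$ and $A_5$. Apart from the maps $C_2\times C_2\to C_2$, every epimorphism from one of these groups $T$ has a kernel $N$ that is determined by its order, and $m_{T,N}\in\{0,1\}$. So only $H=C_2$ can give an indefinite form. There, $C_2$ contributes one positive direction and $C_2\times C_2$ one negative direction, while the forms for the dihedral groups of orders $6$ and $10$ vanish. Thus Corollary~\ref{cor criterion}(b) applies.

Conversely, suppose that $B_\circ(G,G)$ is virtually solvable and that $G$ is not a Z-group. If the Sylow $2$-subgroups are not cyclic then, by Lemmas~\ref{lem local} and \ref{lem two}, $G$ is $A_5$ or $A_4$, and $A_4$ occurs in (ii). Otherwise $G$ has a normal $2$-complement, so it is solvable, since groups of odd order are solvable \cite{FT}. Let $P$ be a non-cyclic Sylow $p$-subgroup, and let $M$ be a minimal normal subgroup of $G$. If $M$ were a $p'$-group, it would be generated by the groups $C_M(x)$ with $1\ne x\in P$, cf.~\cite[Theorem~6.2.4]{Go}, and these are trivial by Lemma~\ref{lem local}. So $M\le P$, and $P=C_G(M)$ is normal. Hence $G=P\rtimes K$ is a Frobenius group. The Sylow subgroups of odd order of a Frobenius complement are cyclic, so $K$ is a Z-group. Now Proposition~\ref{prop Frobenius} gives (ii). The last assertion follows from Corollary~\ref{cor criterion}.

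\smallskip
(b) It remains to show that $\Gamma(G)$ is infinite in the cases (ii) and (iii); in the latter we take $p=2$. For subgroups $L<P$ of orders $p$ and $p^2$ one has $|N_G(L)|=p^2(p-1)$ and $|N_G(P)|=p^2(p^2-1)$. The trivial component of $M(G,C_p)$ has an orthogonal basis consisting of the sums of all elements of $\Epi(L,C_p)$ and of $\Epi(P,C_p)$. On these two vectors $w$ takes the values $p-1$ and $-(p^2-1)(p-1)$. By Proposition~\ref{prop blocks}, the form on this component is
\begin{equation*}
  p^{-4}\bigl(pX^2-(p-1)Y^2\bigr)\,.
\end{equation*}
Since $p(p-1)$ is not a square, Pell's equation provides infinitely many integral isometries.
\end{proof}

\begin{example}
(a) For $G=S_3$ the algebra $A$ has dimension $22$, and $8$ of its standard basis elements are equal to their opposites. The skew elements thus form a space of dimension $7$. Moreover, $A/J\cong\mathrm{Mat}_3(\QQ)\times\QQ^3$, where they form a space of dimension $3$. So $B_\circ(G,G)$ is virtually nilpotent of Hirsch length $4$.

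\smallskip
(b) For $G=C_p\times C_p$, Lemma~\ref{lem w} shows that the signature at $(C_p,\RR)$ is $(2p+1,1)$. Hence a subgroup of finite index of $B_\circ(G,G)$ maps onto a lattice in $O(2p+1,1)$.

\smallskip
(c) The affine groups $\FF_{p^2}\rtimes\FF_{p^2}^\times$ show that case (ii) of the theorem occurs for every prime $p$.
\end{example}


\section{Cyclic groups}\label{sec cyclic}

Throughout this section $G$ is cyclic of order $n$, and $\Lambda:=B(G,G)$. As we saw in the proof of Theorem~\ref{thm main}, $\Lambda$ acts faithfully on a rational vector space with a positive definite form, in such a way that $\circ$ is the adjoint. By a {\it projection} we mean an idempotent $e\in\Lambda$ with $e^\circ=e$. Two projections $e$ and $e'$ are {\it equivalent} if $e=v^\circ v$ and $e'=vv^\circ$ for some $v\in\Lambda$.

The first lemma is a variant of the uniqueness of the orthogonal decomposition of a positive definite lattice.

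\begin{lemma}\label{lem projections}
Any two projections in $\Lambda$ commute. One has $U(\Lambda)\cong\prod_e U(e\Lambda e)\wr S_{k(e)}$, where $e$ runs over the minimal non-zero projections up to equivalence, and $k(e)$ is the number of projections equivalent to $e$.
\end{lemma}

\begin{proof}
For projections $e$ and $f$, the eigenvalues of $efe$ lie in $[0,1]$, and its characteristic polynomial has integer coefficients. The product of the non-zero eigenvalues is a positive integer, so all of them equal $1$. The image of $e$ is therefore the sum of a subspace fixed by $f$ and a subspace annihilated by $f$. Hence $ef=fe$.

It follows that the minimal projections are pairwise orthogonal with sum $1$. The group $U(\Lambda)$ permutes them by conjugation and preserves their equivalence classes. The kernel of this action is the product of the groups $U(e\Lambda e)$. For the class of $e$, choose elements $v_i$ with $v_i^\circ v_i=e$ such that the $v_iv_i^\circ$ run through the class. The elements $v_iv_j^\circ$ are matrix units, and the corresponding permutation matrices give the wreath product.
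\end{proof}

\begin{nothing}\label{noth R}{\bf The rings $R_d$.}\;
(a)\, Suppose first that $G$ is a $p$-group. Set $j_i:=\Inf_\pi\,\Def_\pi$, where $\pi$ maps $G$ onto $C_{p^i}$, and set $j_{-1}:=0$. The elements $f_{p^i}:=j_i-j_{i-1}$ are pairwise orthogonal projections with sum $1$, cf.~\cite[Section~6.2]{Bc2}. The map $y\mapsto\Inf_\pi\,y\,\Def_\pi$ identifies $B(C_{p^i},C_{p^i})$ with $j_i\Lambda j_i$. So the ring $R_{p^i}:=f_{p^i}\Lambda f_{p^i}$ depends only on $p^i$, and $R_1=\ZZ$.

For general $G$, the ring $\Lambda$ is the tensor product of the double Burnside rings of the Sylow subgroups. Taking tensor products, we obtain projections $f_d$, for $d\mid n$, with sum $1$, and rings $R_d:=f_d\Lambda f_d$.

\smallskip
(b)\, To compute $R_{p^i}$ for $i\ge1$, take $G=C_{p^i}$ and $f:=f_{p^i}$. For $0\le l\le i$ set $t_l:=f\,\Ind_{C_{p^l}}^G\,\Res^G_{C_{p^l}}\,f$, so that $t_i=f$. If $[L]$ is not bifree then $f[L]f=0$. If $[L]$ is bifree then $f[L]f-[L]$ is a combination of basis elements that are not bifree. Hence the elements $[\alpha]t_l$, where $\alpha\in\Aut(G)$ is taken up to its restriction to $C_{p^l}$, form a basis of $R_{p^i}$.

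The elements $[\alpha]$ commute with every $t_l$, and $f$ commutes with $\Ind_{C_{p^l}}^G\,\Res^G_{C_{p^l}}$ for $l\ge1$. The Mackey formula gives
\begin{equation}\label{eqn t}
  t_lt_k=t_kt_l=p^{i-l}\,t_k\quad(l\ge k,\ l\ge1)\,,\qquad t_0^2=(p-1)p^{i-1}\,t_0\,.
\end{equation}
Thus $R_{p^i}$ is commutative. It is the direct sum of the subring $\ZZ\Aut(C_{p^i})$ and the ideal $I_{p^i}$ generated by $t_0,\ldots,t_{i-1}$. By (\ref{eqn t}), every ring homomorphism $R_{p^i}\to\CC$ maps $I_{p^i}$ to algebraic integers divisible by
\begin{equation*}
  c(p^i):=\begin{cases}p-1&\text{if $i=1$,}\\ p&\text{if $i\ge2$.}\end{cases}
\end{equation*}
The same formulas yield ring isomorphisms
\begin{equation}\label{eqn half}
  R_2=\ZZ t_0\times\ZZ(t_1-t_0)\,,\qquad \tfrac12I_3\cong\ZZ\,,\qquad \tfrac12I_{2^i}\cong R_{2^{i-1}}\quad(i\ge2)\,,
\end{equation}
the last one being given by $\frac12[\alpha]t_l\mapsto[\alpha]t_l$.
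\end{nothing}

\begin{definition}\label{def W}
For a positive integer $d\not\equiv2\pmod4$ we set
\begin{equation*}
  W_d:=C_2^{\,1+a_2(d)+a_3(d)}\times(\ZZ/d\ZZ)^\times\,.
\end{equation*}
Here $a_2(d)$ is $0$ if $d$ is odd, $2$ if $d\equiv4\pmod8$, and $1$ if $8\mid d$. The number $a_3(d)$ is $1$ if $3\mid d$ and $9\nmid d$, and $0$ otherwise.
\end{definition}

\begin{proposition}\label{prop R}
If $d\not\equiv2\pmod4$ then $R_d$ has no idempotents other than $0$ and $1$, and $U(R_d)\cong W_d$.
\end{proposition}

\begin{proof}
We pass from $R_d$ to its subring $\ZZ[(\ZZ/d\ZZ)^\times]$ by replacing the factors $R_{p^i}$ with $\ZZ\Aut(C_{p^i})$, one at a time. Each step is a split surjection
\begin{equation*}
  R_{p^i}\otimes R'\ \longrightarrow\ \ZZ\Aut(C_{p^i})\otimes R'
\end{equation*}
of rings with involution, with kernel $I_{p^i}\otimes R'$. All these rings are commutative and closed under adjoints. So their homomorphisms to $\CC$ separate elements and turn $\circ$ into complex conjugation.

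Since $p^i\ne2$, we have $c:=c(p^i)\ge2$, and the kernel contains no non-zero idempotent. An integral group ring of a finite group has only the idempotents $0$ and $1$. The same therefore holds for all rings in the chain, and for the rings $R'$.

Let $u$ be an orthogonal unit in $1+I_{p^i}\otimes R'$. It has finite order, so its values in $\CC$ are roots of unity $\zeta$ for which $(\zeta-1)/c$ is an algebraic integer. Taking norms, we see that $\zeta=1$ if $c\ge3$, and that $\zeta=\pm1$ if $c=2$. In the first case $u=1$. In the second case the possible units $u$ are exactly the elements $1-2e$, where $e$ is an idempotent of $\frac12I_{p^i}\otimes R'$. Now $c=2$ means that $p^i=3$, or that $p=2$ and $i\ge2$. By (\ref{eqn half}), these units form an elementary abelian group of order $4$ if $p^i=4$, and of order $2$ otherwise.

Finally, the orthogonal units of $\ZZ[(\ZZ/d\ZZ)^\times]$ are the group elements and their negatives, since the coefficient of $1$ in $uu^\circ$ is the sum of the squares of the coefficients of $u$.
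\end{proof}

For $n$ a power of an odd prime, the following theorem is due to Barsotti \cite{Ba}.

\begin{theorem}\label{thm cyclic}
Let $G$ be cyclic of order $n$. If $n$ is odd then $B_\circ(G,G)\cong\prod_{d\mid n}W_d$. If $n$ is even then
\begin{equation*}
  B_\circ(G,G)\ \cong\ \prod_{\substack{d\mid n\\ d\text{ odd}}}\bigl((W_d\wr C_2)\times W_d\bigr)\ \times\ \prod_{\substack{d\mid n\\ 4\mid d}}W_d\,.
\end{equation*}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop R}, the projections $f_d$ with $d\not\equiv2\pmod4$ are minimal. If $d$ is odd and $2d\mid n$ then (\ref{eqn half}) splits $f_{2d}$ into two minimal projections $f'_{2d}$ and $f''_{2d}$, which come from $t_0$ and from $t_1-t_0$. For each of them the ring $e\Lambda e$ is isomorphic to $R_d$. By Lemma~\ref{lem projections} it remains to find the equivalences among these projections.

The element $v:=[C_2/1]-[C_2/C_2]\in B(C_2,1)$ satisfies $v^\circ v=1$ and $vv^\circ=t_0$. Inflating it on both sides to the Sylow $2$-subgroup of $G$, and tensoring with the projection $f_d$ of the odd part of $G$, we see that $f'_{2d}$ is equivalent to $f_d$.

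Equivalent projections generate the same ideal, so they have the same least index $k$ with $e\in A_{\le k}$. The projection $f_d$ factors through $C_d$, and its deflation to $C_d$ on both sides has image $1$ in $\QQ\Out(C_d)$. So its index is $d$. In the same way $f''_{2d}$ has index $2d$. Hence there are no further equivalences, and the theorem follows.
\end{proof}


\end{document}
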